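# Dark boomerons and trappons of multicomponent integrable wave equations, and their nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dark solitons found by Degasperis and Lombardo for their boomeronic matrix equations require one scalar velocity matrix and a background of rank one. We remove both restrictions. On a unitary background, with defocusing signs, we obtain regular dark multi-solitons, among them dark boomerons and trappons. We prove that they are orbitally stable in the energy space for all time, with a Lipschitz bound, and that their boomeronic motion survives perturbation. The results are specialised to the double three-wave resonant interaction.

## 1 Introduction

The resonant propagation of several waves in one dimension is often governed by integrable systems with a matrix Lax pair. When the coefficient matrices do not commute, a single soliton need not move uniformly. It may have different velocities at $t=-\infty$ and $t=+\infty$ (a *boomeron*), or it may oscillate (a *trappon*) [3, 4].

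Degasperis and Lombardo [1, 2] built bright and dark solitons for a large class of such equations by Darboux–Dressing Transformations (DDT). Their dark solitons are subject to two restrictions: one of the velocity matrices $C^\pm$ is scalar, and the background amplitude has rank one. In [1] these restrictions are presented as necessary for the existence of plane waves. For the three-wave resonant interaction (3WRI) they found a dark *simulton*, a set of pulses locked to one velocity, and left its stability open. Dark multi-solitons of the 3WRI were obtained later [5], but the plane wave on which these solutions sit is generically unstable [6, 7]. We know of no earlier stability theorem for dark solitons of a boomeronic equation.

We establish three results.

1. Neither restriction is needed. Plane waves of arbitrary amplitude exist for all real diagonal $C^\pm$, and dark simultons exist on them unless all signs are focusing (Proposition 2).
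2. For square matrix fields with defocusing signs and arbitrary Hermitian $C^\pm$, there are regular dark $M$-solitons which include boomerons and trappons (Proposition 3).
3. These $M$-solitons are nonlinearly stable for all time, through all collisions (Proposition 8). Perturbed solutions obey the boomeronic law of motion up to an error of order $\sqrt{|t|}$ (Proposition 9).

The closest work concerns nonlinear Schrödinger (NLS) equations. The matrix NLS equation has the same spectral problem, so its dark solitons [8] have our profiles at a fixed time. Tsuchida [9] studied dark solitons with internal degrees of freedom, including one that changes shape and velocity in a vector NLS equation with mixed signs. For the scalar defocusing equation, stability is known for one soliton [10] and for separating chains [11]. We borrow two ideas. One is to transfer stability from the background by a Bäcklund transformation [12]. The other is to derive trace inequalities by removing eigenvalues [13], here by double commutation [14].

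Section 2 gives the dressing formulae and Section 3 the solitons. Section 4 proves stability. Section 5 treats the double three-wave (D3WRI) model, and Section 6 contains some remarks.

Our Lax pair is that of [1]:
$$\psi_x=(ik\sigma+Q)\psi,\qquad \psi_t=(2ikC+T_0)\psi,\qquad T_0=-\sigma W+\sigma[C,Q].\tag{1}$$
Matrices and vectors are split into blocks of sizes $N^+$ and $N^-$:
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&S^+U^\dagger S^-\\U&0\end{pmatrix},\quad C=\begin{pmatrix}C^+&0\\0&C^-\end{pmatrix},\quad W=\begin{pmatrix}W^+&0\\0&W^-\end{pmatrix}.$$
The matrix $S=\mathrm{diag}(S^+,S^-)$ is diagonal with entries $\pm1$. The matrix $C$ is constant, $C^\dagger=SCS$ and $W^\dagger=-SWS$. The pair (1) is compatible when
$$Q_t=\sigma[C,Q_x]-\sigma\{Q,W\},\qquad W_x=[C,Q^2].\tag{2}$$
In terms of $U$, the first equation reads
$$U_t=U_xC^+-C^-U_x+UW^++W^-U.\tag{3}$$
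We write $Z^\sharp=Z^\dagger S$, and $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm.

## 2 The DDT algorithm with several real poles

Let $z$ and $\psi$ solve (1) at real values $\alpha$ and $k$ of the spectral variable. Since $Q^\dagger=SQS$ and $ST_0^\dagger S=-\sigma T_0\sigma$, differentiation gives
$$(z^\sharp\sigma\psi)_x=i(k-\alpha)z^\sharp\psi,\quad (z^\sharp\sigma\psi)_t=2i(k-\alpha)z^\sharp\sigma C\psi,\quad (z^\sharp\psi)_t=2(z^\sharp\sigma C\psi)_x.\tag{4}$$

Take a naked solution $Q^0,W^0$ and a real matrix $\Lambda=\mathrm{diag}(\alpha_1,\dots,\alpha_M)$. Let the column $z_j$ of $Z$ solve the naked pair at $k=\alpha_j$. Let $\mathcal E$ be an invertible Hermitian matrix with
$$\mathcal E_x=\tfrac12Z^\sharp Z,\qquad \mathcal E_t=Z^\sharp\sigma CZ,\qquad Z^\sharp\sigma Z=2i[\mathcal E,\Lambda].\tag{5}$$
Put $Y=Z\mathcal E^{-1}$ and $\Pi=YZ^\sharp$. Denote the diagonal and off-diagonal block parts of $\Pi$ by $\Pi_d$ and $\Pi_o$.

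The following is the standard binary Darboux transformation [15]. For $M=1$ it is the real-pole DDT of [2].

**Proposition 1.** *The matrices*
$$Q=Q^0-\Pi_o,\qquad W=W^0-[C,\Pi_d]\tag{6}$$
*solve (2), and the columns of $Y$ solve the dressed pair at $k=\alpha_j$. Suppose that $\psi$ solves the naked pair at a real $k$, and that*
$$\omega_x=\tfrac12Z^\sharp\psi,\qquad\omega_t=Z^\sharp\sigma C\psi,\qquad2i(k-\Lambda)\omega=Z^\sharp\sigma\psi .$$
*Then $\psi-Y\omega$ solves the dressed pair. The statements about the $x$-equation also hold on their own at a fixed time.*

*Proof.* The last relation in (5) gives $Z\Lambda\mathcal E^{-1}=Y\Lambda+\frac1{2i}\Pi\sigma Y$. Hence
$$Y_x=i\sigma Y\Lambda+\big(Q^0+\tfrac12(\sigma\Pi\sigma-\Pi)\big)Y,\qquad Y_t=2iCY\Lambda+\big(T_0^0+[C,\Pi\sigma]\big)Y.$$
The two brackets are the matrices $Q$ and $T_0$ built from (6). The same computation, with $\Lambda\omega=k\omega-\frac1{2i}Z^\sharp\sigma\psi$, gives the claim for $\psi-Y\omega$.

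For $k\neq\alpha_j$, the algebraic relation defines $\omega$, and (4) gives its derivatives. The map $\psi\mapsto\psi-Y\omega=(1+O(1/k))\psi$ is locally invertible for large $k$, so the dressed pair is compatible. Finally, $\Pi^\dagger=S\Pi S$, so the reduction is preserved. ∎

## 3 Dark soliton solutions

### 3.1 Simultons on plane waves of arbitrary rank

Here $N^\pm$ and $S$ are arbitrary, and $C$ is real and diagonal. Let $A$ be any constant $N^-\times N^+$ matrix, and let $Q_A$ be the matrix $Q$ for $U=A$. For real $\kappa\ne0$ set
$$G=e^{-i\kappa(\sigma Cx+C^2t)},\qquad Q^0=GQ_AG^{-1},\qquad W^0=\frac i\kappa\,\sigma(Q^0)^2,\tag{7}$$
and define $\mathcal X(k)=i\sigma(k+\kappa C)+Q_A$.

**Proposition 2.** *The plane wave (7) solves (2). Suppose that $\alpha$ is real, $\mathcal X(\alpha)\phi=\lambda\phi$, $p=\mathrm{Re}\,\lambda>0$ and $g=\frac12\phi^\sharp\phi\ne0$. Then (2) has a bounded solution with*
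$$U=e^{i\kappa(C^-x-(C^-)^2t)}\Big[A-\frac pg\big(1+\tanh p(x-Vt)\big)\phi^-\phi^{+\dagger}S^+\Big]e^{i\kappa(C^+x+(C^+)^2t)},\tag{8}$$
*where $V=-2\,\mathrm{Im}\,\lambda/\kappa$. If $\sigma S\ne\pm1$, these hypotheses hold on a nonempty open set of $(A,\alpha)$, which contains amplitudes of every nonzero rank. If $\sigma S=\pm1$, they never hold.*

*Proof.* We have $Q^0_x=-i\kappa\sigma\{C,Q^0\}$, so $\sigma[C,Q^0_x]=-i\kappa[C^2,Q^0]=Q^0_t$. Moreover $\{Q^0,W^0\}=0$ and $((Q^0)^2)_x=-i\kappa\sigma[C,(Q^0)^2]$. This proves (2).

Since $\mathcal X^2=-(k+\kappa C)^2+Q_A^2+i\kappa\sigma[C,Q_A]$, the function $\Phi=G^{-1}\psi$ satisfies
$$\Phi_x=\mathcal X\Phi,\qquad \Phi_t=-\frac i\kappa(\mathcal X^2+k^2)\Phi .$$
Take $z=Ge^{\lambda x-i(\lambda^2+\alpha^2)t/\kappa}\phi$. The quantity $z^\sharp\sigma z$ is constant by (4) and proportional to $e^{2p(x-Vt)}$, so it vanishes. By the last identity in (4), the function $\mathcal E=\frac g{2p}(1+e^{2p(x-Vt)})$ satisfies (5). Now (6) gives (8).

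If $\sigma S\neq\pm1$, some diagonal entries satisfy $s^+_ms^-_j=1$. Let $A_{jm}=1$ be the only nonzero entry of $A$, and take $\alpha=-\kappa(c^+_m+c^-_j)/2$. Then $\lambda=1+i\kappa(c^+_m-c^-_j)/2$ is a simple eigenvalue with $g\neq0$. These properties persist under small changes of $(A,\alpha)$.

If $\sigma S=\pm1$, then $\mathcal X(\alpha)$ is anti-Hermitian and has no eigenvalue with $p>0$. ∎

The solution (8) joins two plane waves with the same wave numbers and frequencies. In (7) the wave numbers are tied to $C$, whereas in the rank-one family of [1] they are free.

### 3.2 Boomerons and trappons on a unitary background

From now on $N^+=N^-=n$ and $S=1$. The matrices $C^\pm$ are Hermitian and need not commute. For any constant anti-Hermitian $F$,
$$U^0=1,\qquad W^{0\pm}=\mp F$$
is a solution. Other multiples of a unitary matrix reduce to this case by scaling and a change of basis.

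Choose distinct $\alpha_1,\dots,\alpha_M\in(-1,1)$, and put $p_j=\sqrt{1-\alpha_j^2}$ and $\eta_j=p_j-i\alpha_j$, so that $|\eta_j|=1$. Substitution shows that $z_j=(\xi_j,\eta_j\xi_j)$ solves (1) at $k=\alpha_j$ when
$$\xi_j=e^{p_jx}e^{t\Theta_j}\gamma_j,\qquad \Theta_j=\eta_j^*C^+-\eta_jC^-+F,\qquad 0\ne\gamma_j\in\mathbb C^n.\tag{9}$$
By (4), the matrix $\mathcal E=1+\frac12\int_{-\infty}^xZ^\dagger Z$ satisfies (5). Since $2(p_j+p_l)=(1+\eta_j^*\eta_l)(\eta_j+\eta_l^*)$, we have $\mathcal E=1+\Gamma(\xi)$, and the dressed field is
$$\mathcal U(\xi)=1-\sum_{j,l}\eta_j\,\xi_j\big[(1+\Gamma(\xi))^{-1}\big]_{jl}\,\xi_l^\dagger,\qquad \Gamma_{jl}(\xi)=\frac{\xi_j^\dagger\xi_l}{\eta_j+\eta_l^*}.\tag{10}$$
We call the point $x_j$ at which $|\xi_j|=1$ the $j$-th *centre*.

**Proposition 3.** *Formulae (6), (9) and (10) give a bounded solution on the whole plane. The field $U$ tends to $1$ as $x\to-\infty$ and to a unitary matrix as $x\to+\infty$. With $K$ depending only on $n$ and the poles,*
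$$|U_x|+|U^\dagger U-1|\le K\sum_je^{-2p_j|x-x_j(t)|},\qquad x_j(t)=-\frac1{p_j}\ln|e^{t\Theta_j}\gamma_j|.\tag{11}$$

*Proof.* We establish two properties of $\mathcal U$, which are used again in Section 4.

*Smoothness.* Describe $\xi_j$ by $\tau_j=(1+|\xi_j|^2)^{-1}$ and $\hat\xi_j=\xi_j/|\xi_j|$. This pair lies in the compact set $\mathcal N=[0,1]\times S^{2n-1}$, on which invertible matrices act smoothly.

The matrix $\hat\Gamma=\Gamma(\hat\xi)$ is the Gram matrix of the independent functions $e^{-\eta_j^*s}\hat\xi_j$ on $s>0$, so it is positive definite. With $D=\mathrm{diag}\,|\xi_j|$ and $\tau=\mathrm{diag}\,\tau_j$,
$$D(1+\Gamma)^{-1}D=(D^{-2}+\hat\Gamma)^{-1}=\big(\tau+(1-\tau)\hat\Gamma\big)^{-1}(1-\tau).\tag{12}$$
The determinant of $\tau+(1-\tau)\hat\Gamma$ is a convex combination of principal minors of $\hat\Gamma$, hence positive. Thus (12), $\mathcal U$ and $\Pi$ are smooth functions on $\mathcal N^M$. At $\tau_j=1$ the $j$-th soliton is absent.

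*Factorisation.* Let $|\xi_1|\to\infty$, and put $P=\hat\xi_1\hat\xi_1^\dagger$,
$$\mathcal G=1-(1+\eta_1^2)P,\qquad \xi_l'=\Big(1-\frac{2p_1}{\eta_1+\eta_l^*}P\Big)\xi_l\quad(l>1).$$
The matrix $\mathcal G$ is unitary. The matrix acting on $\xi_l$ is invertible because $\eta_l\neq\eta_1$.

The vector $z_l-z_1\mathcal E_{1l}/\mathcal E_{11}$ tends to $(\xi'_l,\eta_l\mathcal G\xi_l')$. The Schur complement of $\mathcal E_{11}$ tends to $1+\Gamma(\xi')$, because
$$(\eta_j+\eta_1^*)(\eta_1+\eta_l^*)-2p_1(\eta_j+\eta_l^*)=(\eta_j-\eta_1)(\eta_l^*-\eta_1^*).$$
Therefore $\mathcal U(\xi)=\mathcal G\,\mathcal U(\xi_2',\dots,\xi_M')$ at $\tau_1=0$. Iteration gives
$$\mathcal U(\xi)=\mathcal G_m\,\mathcal U(B_{m,m+1}\xi_{m+1},\dots,B_{m,M}\xi_M)\quad\text{if }\tau_1=\dots=\tau_m=0.\tag{13}$$
Here $\mathcal G_m$ is unitary, each $B_{m,l}$ is invertible, and all are smooth functions of $\hat\xi_1,\dots,\hat\xi_m$ alone.

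Since (10) is symmetric under relabelling, $\mathcal U$ is unitary whenever every $\tau_j$ is $0$ or $1$. Together with $\partial_x\tau_j=-2p_j\tau_j(1-\tau_j)$, this gives the limits and (11). ∎

For $M=1$, write $\gamma(t)=e^{t\Theta}\gamma$ and $P(t)=\gamma(t)\gamma(t)^\dagger/|\gamma(t)|^2$. Then
$$U=1-p\eta\big[1+\tanh p(x-x_0(t))\big]P(t),\qquad x_0(t)=-\frac1p\ln\frac{|\gamma(t)|}{\sqrt{2p}}.\tag{14}$$
This is a dark pulse of fixed depth, since $U^\dagger U=1-p^2\,\mathrm{sech}^2p(x-x_0)\,P$. Its velocity $\dot x_0=\mathrm{tr}[(C^--C^+)P(t)]$ generally varies in time.

For generic $\gamma$, the mean velocity $x_0/t$ tends to $-\frac1p\max\mathrm{Re}\,\mathrm{spec}\,\Theta$ as $t\to+\infty$, and to $-\frac1p\min\mathrm{Re}\,\mathrm{spec}\,\Theta$ as $t\to-\infty$. By (13), an $M$-soliton has the form (14), up to a unitary factor, near each centre that is far from the others.

## 4 Nonlinear stability

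Define
$$e(U)=|U_x|^2+|U^\dagger U-1|^2,\qquad E(U)=\int_{\mathbb R}e(U)\,dx,\tag{15}$$
and let $\mathcal H$ be the set of $U\in H^1_{\rm loc}$ with $E(U)<\infty$. Every unit interval contains a point where $|U^\dagger U-1|\le\sqrt E$, and $U$ varies by at most $\sqrt E$ on it. So $\|U\|_\infty$ is bounded in terms of $E$, and $U^\dagger U-1\in H^1$.

Finite energy does not control slow rotations of the background. In the spirit of the metric used for the scalar equation in [16], we measure deviations by
$$d(U,\tilde U)=\inf_G\big(\|G_x\|_{L^2}+\|G^\dagger U-\tilde U\|_{H^1}\big),\tag{16}$$
where $G(x)$ ranges over unitary functions in $H^1_{\rm loc}$. Clearly $d\le\|U-\tilde U\|_{H^1}$.

Conversely, $d\le\epsilon$ implies $\|U^\dagger U-\tilde U^\dagger\tilde U\|_{H^1}=O(\epsilon)$. It also implies that, on any interval of length $\ell$, $U$ is uniformly within $O(\epsilon(1+\sqrt\ell))$ of a constant unitary multiple of $\tilde U$.

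Let $\mathcal M_\alpha$ be the set of profiles $\mathcal U(e^{p_1x}\gamma_1,\dots,e^{p_Mx}\gamma_M)$ with all $\gamma_j\neq0$. By (11), $\mathcal M_\alpha\subset\mathcal H$.

### 4.1 Conservation laws and global solutions

A *solution* will mean a pair in which $U$ is continuous in $t$ with values in $H^1_{\rm loc}$, and $W$ is continuous and anti-Hermitian. The spectral problem is $L_U\psi=k\psi$, where $L_U=-i\sigma(\partial_x-Q)$ is self-adjoint with domain $H^1$.

**Proposition 4.**

*(i) For every solution with $U(0)\in\mathcal H$, the energy and the eigenvalues of $L_U$ are independent of $t$.*

*(ii) Each $U(0)\in\mathcal H$ generates a unique global solution with $W^\pm(0,t)=\mp F$.*

*(iii) Suppose also that $e^{-\mu x}(U(0)-1)\in H^1(-\infty,0)$ for some $\mu>0$. Then there is a unique global solution for which this norm is locally bounded in $t$ and $W^\pm(-\infty,t)=\mp F$.*

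*Proof.* Put $h=Q^2-1$, so that $e=\frac12\mathrm{tr}(Q_x^2+h^2)$. In the time derivative, the terms with undifferentiated $W$ cancel under the trace. What remains is
$$\tfrac12\partial_t\mathrm{tr}\,Q_x^2=\partial_x\mathrm{tr}(\sigma CQ_x^2)+\mathrm{tr}\big(\sigma[C,h][Q_x,Q]\big),$$
$$\tfrac12\partial_t\mathrm{tr}\,h^2=2\,\mathrm{tr}\big(\sigma C(Q_xQh+hQQ_x)\big).$$
Their sum is
$$e_t=\partial_x\mathrm{tr}\big[\sigma C(Q_x^2+h^2)\big].$$
The computation is valid in the sense of distributions. Indeed, in bases that diagonalise $C^\pm$, each entry of $U_x$ obeys a scalar transport equation with a source in $L^2_{\rm loc}$.

The flux is at most $ce$, where $c=2\|C\|_{\rm op}$. Hence, for all $t$ and $t'$,
$$\int_a^be(x,t)\,dx\le\int_{a-c|t-t'|}^{b+c|t-t'|}e(x,t')\,dx,\tag{17}$$
and $E$ is conserved.

An eigenfunction at $t=0$ extends to a common solution $y$ of (1). By (4), the density $|y|^2$ also obeys (17). So $\|y\|_{L^2}$ is conserved and $y$ remains an eigenfunction. This proves (i).

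For (ii), work in $H^1(I_t)$ with $I_t=\{|x|\le\ell-c|t|\}$. For (iii), use $I_t=\{x\le\ell-c|t|\}$ and the norm $\|e^{-\mu x}(U-1)\|_{H^1(I_t)}$. Obtain $W$ by integrating (2) from $0$ or from $-\infty$, respectively. In both cases
$$UW^++W^-U=U(W^++F)+(W^--F)U+[F,U-1]$$
is a locally Lipschitz function of $U$. The characteristic speeds of (3) are at most $c$, so Picard iteration along characteristics gives a unique local solution.

By (17), $\|U\|_\infty$ and $\|U_x\|_{L^2}$ stay bounded on $I_t$ as long as $I_t\supset[-1,1]$. In case (ii) this allows continuation. In case (iii) it gives $|W^\pm\pm F|\le\mathrm{const}\cdot\int_{-\infty}^x|U-1|$. Gronwall's inequality then bounds the weighted $L^2$ norm of $U-1$, hence $\|W\|_\infty$, and then the weighted norm of $U_x$. Finally let $\ell\to\infty$. ∎

### 4.2 The energy carried by the eigenvalues

From here on, $K$ denotes constants that depend only on $n$ and the poles, locally uniformly in the poles. The same applies to all smallness thresholds.

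Suppose that $U=G(\tilde U+R)$ with $G$ unitary, and put $J=G^\dagger G_x$. Conjugation by $\mathrm{diag}(1,G)$ transforms $L_U$ into
$$L_{\tilde U}+\begin{pmatrix}0&iR^\dagger\\-iR&iJ\end{pmatrix}.\tag{18}$$

Every $U\in\mathcal H$ can be written as $G(1+R)$ with $J\in L^2$ and $R\in H^1$. To see this, use the polar decomposition for large $|x|$ and connect the two unitary factors. By (18) and Weyl's theorem, the essential spectrum of $L_U$ is $\mathbb R\setminus(-1,1)$.

If $E(U)$ is small, the polar decomposition applies on the whole line, and $|J|+|R|+|R_x|\le K\sqrt{e(U)}$ pointwise.

**Proposition 5.** *Let $|\alpha|<1$, $p=\sqrt{1-\alpha^2}$, $\lambda=\pm p$ and $\zeta=\lambda-i\alpha$. Let $U=G(1+R)$, with $\|J\|_{L^2}+\|R\|_{H^1}\le\epsilon$ small. Then there are matrix functions $\mathcal R,\mathcal P$ of $H^1$ norm at most $K\epsilon$ such that the relations*
$$z^+_x=(\lambda+\mathcal P)z^+,\qquad z^-=G(\zeta+\mathcal R)z^+\tag{19}$$
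*define solutions of $L_Uz=\alpha z$. Those with $\lambda=p$ are all the solutions that are square integrable at $-\infty$. Those with $\lambda=-p$ are all the solutions that are square integrable at $+\infty$.*

*Proof.* Substitute (19) in (1) and use $\zeta(\lambda+i\alpha)=1$. This gives $\mathcal P=\mathcal R+R^\dagger(\zeta+\mathcal R)$ and the Riccati equation
$$\mathcal R_x+2\lambda\mathcal R=R-\mathcal R^2-(\zeta+\mathcal R)R^\dagger(\zeta+\mathcal R)-J(\zeta+\mathcal R).\tag{20}$$
Since $(\partial_x+2\lambda)^{-1}$ maps $L^2$ boundedly into $H^1$, equation (20) is solved by contraction in a ball of radius $K\epsilon$.

The two $n$-dimensional families are independent because their values of $\zeta$ differ by $2p$. In each family, $\partial_x\ln|z^+|$ stays within $p/2$ of $\lambda$. This gives the last two statements. ∎

By cutting off $J$ and $R$, Proposition 5 applies to any $U\in\mathcal H$ on a half-line far to the left or right.

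Now let the columns of $Y$ be eigenfunctions of $L_U$ with eigenvalues $\alpha_j\in(-1,1)$, normalised by $\frac12\int Y^\dagger Y=1$. The matrix $\mathcal F=\frac12\int_x^\infty Y^\dagger Y$ is positive definite. By (4), the pair $(Y,-\mathcal F)$ satisfies the first and third relations in (5). Proposition 1 therefore produces the field
$$U^0=U+Y^-\mathcal F^{-1}Y^{+\dagger}.$$
The columns of $Z=Y\mathcal F^{-1}$ solve the spectral equation for $U^0$. Moreover, $U$ is recovered by dressing $U^0$ with $Z$ and
$$\mathcal E=\mathcal F^{-1}=1+\tfrac12\int_{-\infty}^xZ^\dagger Z .$$

**Proposition 6.** *If $U\in\mathcal H$, then $U^0\in\mathcal H$ and*
$$E(U)=E(U^0)+\tfrac83\sum_{j=1}^Mp_j^3.\tag{21}$$

*Proof.* First let $M=1$. Since $y^\dagger\sigma y=0$, the vectors $a=y^+/\sqrt{\mathcal F}$ and $b=y^-/\sqrt{\mathcal F}$ have a common squared length $r$. We have $U^0-U=ba^\dagger$. With $A=\frac12(U+U^0)$,
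$$a_x=i\alpha a+A^\dagger b,\qquad b_x=-i\alpha b+Aa .$$
It follows that
$$(ba^\dagger)_x=-2i\alpha\,ba^\dagger+Aaa^\dagger+bb^\dagger A,\qquad U^{0\dagger}U^0-U^\dagger U=(aa^\dagger)_x .$$
Also $U^{0\dagger}U^0+U^\dagger U=2A^\dagger A+\frac r2aa^\dagger$. Therefore
$$e(U^0)-e(U)=4\alpha\,\mathrm{Im}(a^\dagger A_x^\dagger b)+a^\dagger(A^\dagger A)_xa+b^\dagger(AA^\dagger)_xb+2\,\mathrm{tr}\big[(aa^\dagger)_xA^\dagger A\big]+\big(\tfrac16r^3-2r\big)_x .$$

Put $m=a^\dagger A^\dagger b$. Then $r_x=2\,\mathrm{Re}\,m$ and $\mathrm{Im}(a^\dagger A_x^\dagger b)=(\mathrm{Im}\,m+\alpha r)_x$. The next three terms add up to $(|Aa|^2+|A^\dagger b|^2)_x$, because $\mathrm{tr}[(aa^\dagger)_xA^\dagger A]=\mathrm{tr}[(bb^\dagger)_xAA^\dagger]$. Completing the squares, we obtain
$$e(U^0)-e(U)=\partial_x\big(|a_x|^2+|b_x|^2-2p^2r+\tfrac16r^3\big).\tag{22}$$

As $x\to-\infty$, we have $y\to0$ and $\mathcal F\to1$, so the bracket in (22) tends to zero. As $x\to+\infty$, Proposition 5 and the spectral equation give $y_x+py=o(|y|)$. By l'Hôpital's rule, $r=|y^+|^2/\mathcal F\to2p$. Hence $(a_x,b_x)=(y_x+\frac r2y)/\sqrt{\mathcal F}\to0$, and the bracket tends to $-\frac83p^3$. This proves (21) for $M=1$.

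For general $M$, remove $y_1$ first. By Proposition 1, the vectors $y_j'=y_j-y_1\mathcal F_{1j}/\mathcal F_{11}$, $j>1$, solve the new spectral equation. The Schur complement $\mathcal F'$ of $\mathcal F_{11}$ satisfies
$$\mathcal F'_x=-\tfrac12Y'^\dagger Y',\qquad\mathcal F'(-\infty)=1,\qquad\mathcal F'(+\infty)=0 .$$
So the $y_j'$ are again normalised eigenfunctions. Since $Y\mathcal F^{-1}Y^\dagger=y_1y_1^\dagger/\mathcal F_{11}+Y'\mathcal F'^{-1}Y'^\dagger$, induction completes the proof. ∎

For $\tilde U\in\mathcal M_\alpha$, the columns of $Z\mathcal E^{-1}$ are normalised eigenfunctions, and removing them returns $U^0=1$. Thus $E(\tilde U)=\frac83\sum p_j^3$. One more eigenfunction with eigenvalue in $(-1,1)$ would contradict (21). Hence the spectrum of $L_{\tilde U}$ in the gap consists exactly of the simple eigenvalues $\alpha_j$.

### 4.3 Orbital stability

The difficulty is that the polarisation $\hat\xi_j$ of a perturbed soliton may drift by a large amount over the distance between two solitons. We handle this by fixing the polarisations one at a time, from left to right.

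**Proposition 7.** *Let $U\in\mathcal H$ have distinct eigenvalues $\alpha_1,\dots,\alpha_M\in(-1,1)$. Suppose that $\epsilon^2=E(U)-\frac83\sum p_j^3$ is small. Then some $\tilde U\in\mathcal M_\alpha$ satisfies $d(U,\tilde U)\le K\epsilon$. Its $j$-th centre lies within $K$ of the point where $|z_j^+|=1$, with $Z=Y\mathcal F^{-1}$ as above.*

*Proof.* Write $\nu=\min_jp_j$.

*Step 1: $U$ is close to a modulated $M$-soliton.* By (21), $E(U^0)=\epsilon^2$. So $U^0=G(1+R)$ with $\|J\|_{L^2}+\|R\|_{H^1}\le K\epsilon$.

Each $z_j$ is square integrable at $-\infty$. Proposition 5 gives, for $\xi_j=z_j^+$,
$$\partial_x\xi_j=(p_j+\mathcal P_j)\xi_j,\qquad z_j^-=G(\eta_j+\mathcal R_j)\xi_j .$$
Define $\Delta$ by $\mathcal E=1+\Gamma(\xi)+D\Delta D$. In $\partial_x(\mathcal E-\Gamma(\xi))$, the terms free of $\mathcal P$ and $\mathcal R$ cancel, as they did in (10). Hence
$$\Delta_{jl}(x)=\int_{-\infty}^x\frac{|\xi_j(s)||\xi_l(s)|}{|\xi_j(x)||\xi_l(x)|}\,q_{jl}(s)\,ds,\qquad\|q_{jl}\|_{L^2}\le K\epsilon .$$
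The kernel is at most $e^{-\nu(x-s)}$. Young's inequality and differentiation give $\|\Delta\|_{H^1}\le K\epsilon$.

The dressing formula now reads
$$G^\dagger U=1+R-\sum_{j,l}(\eta_j+\mathcal R_j)\hat\xi_j\big[(D^{-2}+\hat\Gamma+\Delta)^{-1}\big]_{jl}\hat\xi_l^\dagger .$$
By (12), the functions $\hat\xi_j$ and $(D^{-2}+\hat\Gamma)^{-1}$ are bounded together with their $x$-derivatives. A Neumann series in $\Delta$ therefore gives
$$\|G^\dagger U-\mathcal U(\xi(x))\|_{H^1}\le K\epsilon.\tag{23}$$

*Step 2: removing the modulation.* We replace the $\xi_j$ by pure exponentials in $M$ stages. At the start of stage $m$, assume the following, after relabelling:

- $\partial_x\xi_j=(p_j+\mathcal P_j)\xi_j$, with $\|\mathcal P_j\|_{L^2}+\|\mathcal P_j\|_{L^\infty}\le K\epsilon$;
- $\mathcal P_j=0$ for $j<m$;
- the centres satisfy $x_1\le\dots\le x_M$.

Replace $\xi_m$ by $\xi_m^0=e^{p_m(x-x_m)}\xi_m(x_m)$. For $x\le x_m$, keep all the other vectors and put $G'=1$.

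For $x\ge x_m$, let $\mathcal G_m$ and $B_{m,l}$ be the matrices in (13). A superscript $0$ will mean that they are evaluated with $\hat\xi_m^0$ in place of $\hat\xi_m(x)$. Put
$$G'=\mathcal G_m(\mathcal G_m^0)^{-1},\qquad \xi_l^{\rm new}=(B^0_{m,l})^{-1}B_{m,l}\,\xi_l\quad(l>m).$$
These matrices and their inverses are bounded. They equal $1$ at $x_m$, and their $x$-derivatives are $O(|\mathcal P_m|)$. So $\|G'_x\|_{L^2}\le K\epsilon$, and the bounds on the $\mathcal P_l$ are preserved. The centres with $l>m$ move by at most $K$ and remain $\ge x_m$. After relabelling them, the assumptions of stage $m+1$ hold.

It remains to estimate
$$\Psi=G'^\dagger\mathcal U(\xi)-\mathcal U(\xi^{\rm new}).$$
On each side of $x_m$, this is a smooth function of $(\xi_1,\dots,\xi_M,\xi_m^0)\in\mathcal N^{M+1}$. It vanishes on the set $\xi_m=\xi_m^0$. On the left it also vanishes on the set $\tau_m=\tau_m^0=1$. On the right, by (13), it also vanishes on the set $\tau_1=\dots=\tau_m=\tau_m^0=0$.

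First change $\tau_m$ into $\tau_m^0$, and then use the boundedness of mixed second derivatives. This gives
$$|\Psi|\le K|\tau_m-\tau_m^0|+K\theta\,|\hat\xi_m-\hat\xi_m^0|,\tag{24}$$
where $\theta=1-\tau_m^0$ on the left and $\theta=\tau_1+\dots+\tau_{m-1}+\tau_m^0$ on the right.

Put $s=|x-x_m|$. The ordering of the centres gives $\theta\le Ke^{-\nu s}$. By the Cauchy–Schwarz inequality,
$$|\hat\xi_m-\hat\xi_m^0|+\big|\ln|\xi_m|-\ln|\xi_m^0|\big|\le K\epsilon\sqrt s .$$
Consequently $|\tau_m-\tau_m^0|\le K\epsilon\sqrt s\,e^{-\nu s}$. Thus $|\Psi|\le K\epsilon\sqrt s\,e^{-\nu s}$ and $\|\Psi\|_{L^2}\le K\epsilon$.

For the derivative, write $\Psi_x=\mathcal D\Psi+O(\sum_j|\mathcal P_j|)$. Here $\mathcal D=-2\sum p_j\tau_j(1-\tau_j)\partial_{\tau_j}$, with the variable $\tau_m^0$ included in the sum. The vector field $\mathcal D$ is tangent to the zero sets listed above, so $\mathcal D\Psi$ also satisfies (24). Since $\Psi$ is continuous at $x_m$, we obtain $\|\Psi\|_{H^1}\le K\epsilon$.

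After $M$ stages the profile belongs to $\mathcal M_\alpha$. Multiplying the unitary factors and adding the errors to (23) proves the claim. ∎

We can now state the main result.

**Proposition 8.** *Let $\alpha_1,\dots,\alpha_M\in(-1,1)$ be distinct. There are $\epsilon_0>0$ and $K$, depending only on $n$ and these poles, with the following property. For any Hermitian $C^\pm$, consider a global solution of (2) with*
$$\epsilon=d(U(0),\mathcal M_\alpha)\le\epsilon_0 .$$
*Then there are time-independent poles $\alpha_j'$ such that*
$$\max_j|\alpha_j'-\alpha_j|\le K\epsilon,\qquad \sup_{t\in\mathbb R}\,d(U(t),\mathcal M_{\alpha'})\le K\epsilon.\tag{25}$$

*Proof.* Take $\epsilon'>\epsilon$ arbitrarily close to $\epsilon$. Write $U(0)=G(\tilde U+\epsilon'R)$ and $G^\dagger G_x=\epsilon'J$, with $\tilde U\in\mathcal M_\alpha$ and $\|J\|_{L^2}+\|R\|_{H^1}\le1$.

For real $s$, let $U_s=G_s(\tilde U+sR)$, where $G_s^\dagger\partial_xG_s=sJ$ and $G_s(0)=G(0)$. The energy
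$$E(U_s)=\int|(\partial_x+sJ)(\tilde U+sR)|^2+|(\tilde U+sR)^\dagger(\tilde U+sR)-1|^2\,dx$$
is a quartic polynomial in $s$, with coefficients bounded by $K$.

By (18), $L_{U_s}$ is unitarily equivalent to $L_{\tilde U}+s\mathcal V$, where $\mathcal V:H^1\to L^2$ has norm at most $K$. We know the spectrum of $L_{\tilde U}$ in the gap, and $\|\tilde U\|_\infty\le K$. So on fixed small circles around the $\alpha_j$, its resolvent is bounded from $L^2$ to $H^1$, uniformly over $\mathcal M_\alpha$.

Analytic perturbation theory [17, Chapter VII] now gives simple eigenvalues $\alpha_j(s)$ on a fixed interval $|s|\le s_0$, with first and second derivatives bounded by $K$. By Proposition 6,
$$\delta(s)=E(U_s)-\tfrac83\sum_j\big(1-\alpha_j(s)^2\big)^{3/2}\ge0,\qquad\delta(0)=0 .$$
Hence $\delta'(0)=0$ and $\delta(s)\le Ks^2$.

Let $\alpha_j'=\alpha_j(\epsilon')$, which is the eigenvalue of $L_{U(0)}$ nearest to $\alpha_j$. Letting $\epsilon'\downarrow\epsilon$, we get $|\alpha_j'-\alpha_j|\le K\epsilon$ and
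$$E(U(0))-\tfrac83\sum_j p_j'^3\le K\epsilon^2 .$$
By Proposition 4, the energy and the $\alpha_j'$ are conserved. Apply Proposition 7 at each time. ∎

The constants do not depend on the positions or polarisations of the solitons, or on the boundary condition for $W$.

### 4.4 Persistence of the boomeronic motion

The estimate (25) does not say where the solitons are. For perturbations that decay on the left, their positions can be determined too.

**Proposition 9.** *Let the solution in Proposition 8 be of the type in Proposition 4(iii). Let $p_j'$ and $\Theta'_j$ correspond to $\alpha'_j$. Then there are vectors $\gamma_j\neq0$ and profiles $\tilde U_t\in\mathcal M_{\alpha'}$, with $d(U(t),\tilde U_t)\le K\epsilon$, whose centres satisfy*
$$x_j(t)=-\frac1{p'_j}\ln|e^{t\Theta'_j}\gamma_j|+O\big(1+\epsilon\sqrt{|t|}\big).\tag{26}$$
*The implied constant may depend on the solution. Up to a phase, $\gamma_j$ varies continuously under changes of $U(0)$ that are small in both $H^1(\mathbb R)$ and $L^1(-\infty,0)$.*

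*Proof.* We drop the primes, and write $K_1$ for constants that depend on the solution.

Evolve the eigenfunctions by (1). They stay normalised, and (4) gives $\mathcal F_t=-Y^\dagger\sigma CY$. By Proposition 1, $U^0(t)$ is therefore a solution, and the $z_j$ solve both of its Lax equations. As $x\to-\infty$, we have $U^0\to1$ and $W^{0\pm}\to\mp F$.

At $t=0$, both $U-1$ and $Y$ decay exponentially on the left. So, for some $\mu_1>0$, the inequality (17) gives
$$\int_{-\infty}^xe(U^0(t))\le K_1e^{\mu_1(x+c|t|)} .$$
Summing over unit intervals, we get $\int_{-\infty}^{-c|t|}\sqrt{e(U^0(t))}\le K_1$.

From (20) with $\lambda=p_j$,
$$|\mathcal R_j(x)|\le K\int_{-\infty}^xe^{-p_j(x-s)}\sqrt{e(U^0)}\,ds .$$
Combining this with $\|\mathcal P_j\|_{L^2}\le K\epsilon$, we obtain
$$\int_{-\infty}^x|\mathcal P_j|\le K_1+K\epsilon\sqrt{|x|+c|t|}.$$

It follows that $e^{-p_jx}z_j$ has a nonzero limit $(\gamma_j(t),\eta_j\gamma_j(t))$ as $x\to-\infty$. For $x\le0$, this function and the coefficients of the $t$-equation are bounded, locally uniformly in $t$. Dominated convergence in the integrated $t$-equation gives $\dot\gamma_j=\Theta_j\gamma_j$. Set $\gamma_j=\gamma_j(0)$.

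At the point $x$ where $|z_j^+|=1$, we therefore have
$$\big|p_jx+\ln|e^{t\Theta_j}\gamma_j|\big|\le K_1+K\epsilon\sqrt{|x|+c|t|}.$$
This first gives $|x|\le K_1(1+|t|)$. It then gives (26), by Proposition 7.

For the last claim, note that the entries of $\mathcal F^{-1}-1$ are $O(e^{(p_j+p_l)x})$ on the left. Hence $\gamma_j=\lim_{x\to-\infty}e^{-p_jx}y_j^+(x,0)$.

A simple eigenvalue and its normalised eigenfunction depend continuously on $U(0)$ under $H^1$ perturbations, up to a phase. The map $\gamma_j\mapsto y_j(0,0)$ is linear and injective. It is given by the Volterra equation for $e^{-p_jx}y_j$ on $(-\infty,0]$, whose kernel is a bounded matrix times the integrable perturbation of $Q$. So this map is continuous in $\alpha_j$ and in $U(0)-1\in L^1(-\infty,0)$, and the claim follows. ∎

Comparing (26) with (11), we see that the perturbed solitons have exactly the asymptotic mean velocities of a nearby exact $M$-soliton.

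## 5 The D3WRI model

Take $n=2$, $C^+=0$ and $C^-=\mathrm{diag}(c_1,c_2)$. For real $f$, set
$$F=\begin{pmatrix}0&-f\\f&0\end{pmatrix},\qquad Ue^{Ft}=\begin{pmatrix}u_1&v_1\\u_2&v_2\end{pmatrix},\qquad W^+=-F,\qquad W^-=\begin{pmatrix}0&-w^*\\w&0\end{pmatrix}.$$
Then (2) becomes the five-wave system proposed at the end of [1], with all signs positive:
$$\begin{aligned}u_{1t}+c_1u_{1x}&=-w^*u_2,& u_{2t}+c_2u_{2x}&=wu_1,\\ v_{1t}+c_1v_{1x}&=-w^*v_2,& v_{2t}+c_2v_{2x}&=wv_1,\\ w_x&=(c_2-c_1)(u_1^*u_2+v_1^*v_2).\end{aligned}\tag{27}$$
The background is $u_1=v_2=\cos ft$, $u_2=-v_1=\sin ft$, $w=f$. It has rank two, so it lies outside the family of [1].

The one-soliton solution is (14), together with
$$w=f-(c_2-c_1)\,p\,\big[1+\tanh p(x-x_0(t))\big]P_{21}(t).$$
The total intensity of the waves $u_j,v_j$ is $2-p^2\,\mathrm{sech}^2p(x-x_0(t))$.

Put $c_0=(c_1+c_2)/2$ and $b=(c_2-c_1)/2$, and assume $b,f>0$. The eigenvalues of $\Theta$ are $-\eta c_0\pm\varrho$, where $\varrho^2=\eta^2b^2-f^2$.

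If $\gamma$ is an eigenvector of $\Theta$, the soliton is a simulton. Otherwise its asymptotic mean velocities at $t=\pm\infty$ are
$$V_\pm=c_0\mp|\mathrm{Re}\,\varrho|/p .\tag{28}$$
These differ whenever $\alpha\neq0$, and also when $\alpha=0$ and $f<b$. In both cases the soliton is a dark boomeron.

For example, $\alpha=0$ and $\gamma=(1,1)$ give
$$x_0(t)=c_0t-\frac12\ln\Big(1+\frac{2b}{b+f}\sinh^2\big(t\sqrt{b^2-f^2}\big)\Big).\tag{29}$$
For $f<b$, the pulse turns back in the frame moving with velocity $c_0$. For $f>b$, it is a dark trappon, which oscillates in that frame with period $\pi/\sqrt{f^2-b^2}$.

All these solutions, and the corresponding $M$-solitons, are stable in the sense of Proposition 8.

The conditions that $\mathrm{Re}\,\varrho\ne0$ and that $\gamma$ is not an eigenvector are open. By Proposition 9, a sufficiently small localised perturbation of a dark boomeron therefore still contains a boomeron. Its velocities are given by (28) at the shifted pole $\alpha'$.

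A perturbed trappon keeps its shape. If $\alpha'\neq0$, however, it acquires slightly different mean velocities $c_0+O(\epsilon)$ at $t=\pm\infty$.

## 6 Conclusions and remarks

Dark solitons of the boomeronic equations (2) exist without the structural restrictions of [1]. On a unitary background they display boomeronic and trapponic motion. They are also nonlinearly stable there, in contrast with the dark simulton of the 3WRI. The mechanism is the identity (21): dark $M$-solitons minimise a conserved positive energy among all fields with the same eigenvalues. The velocity matrices do not enter this identity, which is why the bound (25) is independent of them.

The stability results require square fields, defocusing signs and distinct poles. They are orbital rather than asymptotic, since radiation is shown to stay small but not to disperse. We make no stability claim for the simultons (8), and (7) is not a classification of all plane waves. Proposition 4 gives global existence and uniqueness. It does not provide the spectral solution of the initial value problem asked for in [1].
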